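\documentclass[aps,pra,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathbf{tr}}
\def\I{\mathbb{I}}
\begin{document}

\title{Entanglement criteria beyond enhanced realignment via general symmetric informationally complete measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two closed-form separability criteria from the correlations of general symmetric informationally complete measurements. The first strengthens the enhanced realignment inequality, strictly so for almost every state unless both parties are qubits. The second detects all entangled Werner states, as well as a family of bound entangled states that escape every local entanglement tester and the covariance matrix criterion.
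\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
Many quantum information protocols rely on entanglement, so one needs practical ways to certify it \cite{HHHH}. The general problem is NP-hard \cite{Gurvits}. Complete hierarchies of tests exist \cite{DPS,Fraser}, but their cost grows quickly with the level. Much work therefore concerns criteria given by a formula. These include the positive partial transposition (PPT) criterion \cite{PPT}, the realignment criterion \cite{CCNR}, the correlation matrix criterion \cite{dV} and the enhanced realignment criterion \cite{ZZZG}.

Some criteria are stated directly in terms of measured probabilities. General symmetric informationally complete measurements (general SIC-POVMs) suit this purpose because they exist in every dimension \cite{GSIC,CLF}. Extending the SIC criterion of Shang et al.\ \cite{Shang}, Lai, Li, Fei and Wang \cite{LLFW} bounded the trace norm of the matrix of joint probabilities of two general SIC-POVMs. Later authors used wider classes of symmetric measurements \cite{NM,LaiLuo} and bordered the matrix with adjustable blocks \cite{Lu,XCF}. These results share a ceiling. Sarbicki et al.\ \cite{SSC} showed that a family containing the criterion of \cite{LLFW} is equivalent to the enhanced realignment criterion. Wang et al.\ \cite{WMZC} recently showed that the centered correlations of any conical $2$-design give that same criterion. In Remark 1 we check that it also implies the bordered criteria of \cite{Lu,XCF}.

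More general frameworks are provided by local uncertainty relations \cite{LUR}, the covariance matrix criterion \cite{CMC} and the entanglement testers of Jivulescu, Lancien and Nechita \cite{JLN}. To use them in full one has to search for suitable observables. All of them rest on quadratic inequalities for local states, and La Piana and M\"uller-Hermes \cite{LM} showed that such inequalities do not generate all entanglement witnesses.

In this paper, we use two more properties of pure states. The first is a matrix identity, of which the criterion in \cite{LLFW} uses only the trace. It yields an inequality that is stronger than enhanced realignment for almost every state, and by a dimension-independent factor for random correlations. The second is a cubic constraint. It yields an inequality that can be violated when all the quadratic frameworks above fail. Both criteria use the same data as \cite{LLFW} and need only singular values and eigenvalues of explicit matrices. Sect.~\ref{sec:1} collects the facts we need about general SIC-POVMs and pure states. The criteria are proved in Sect.~\ref{sec:2} and compared with earlier ones on four families of states in Sect.~\ref{sec:3}. Sect.~\ref{sec:4} summarizes the results and their limits.

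\section{General SIC-POVMs and pure states}
\label{sec:1}
A general SIC-POVM on $\mathbb{C}^d$ consists of $d^2$ operators $P_\alpha\geqslant0$ with
\begin{equation}
\sum_{\alpha}P_\alpha=\I,\qquad \Tr(P_\alpha^2)=a,\qquad \Tr(P_\alpha P_\beta)=\frac{1-da}{d(d^2-1)}\quad(\alpha\neq\beta),
\end{equation}
where $1/d^3<a\leqslant1/d^2$ \cite{GSIC}. These conditions give $\Tr P_\alpha=1/d$. Put
\begin{equation}
g=\frac{ad^3-1}{d(d^2-1)},\qquad b=\frac{ad^2+1}{d(d+1)},\qquad r=\sqrt{1-\frac1d},\qquad H_\alpha=\frac{P_\alpha-\I/d^2}{\sqrt g}.
\end{equation}
Then $\Tr(H_\alpha H_\beta)=\delta_{\alpha\beta}-1/d^2$. Hence $x\mapsto X=\sum_\alpha x_\alpha H_\alpha$ is an isometry from the real vectors with zero sum onto the traceless Hermitian operators, and $x_\alpha=\Tr(H_\alpha X)$. We call $x$ the vector of $X$. The probabilities $p_\alpha=\Tr(P_\alpha\rho)$ determine the state $\rho$ and satisfy
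\begin{equation}
b-|p|^2=g\,(1-\Tr\rho^2).\label{ic}
\end{equation}

We write $\psi=|\psi\rangle\langle\psi|$ for pure states, $V$ for the swap on $\mathbb{C}^d\otimes\mathbb{C}^d$, and $\Pi=(\I-V)/2$. The range of $\Pi$ has the basis $|i\wedge j\rangle=(|ij\rangle-|ji\rangle)/\sqrt2$, $i<j$. The trace, Hilbert--Schmidt and operator norms are $\|\cdot\|_{\tr}$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. To a Hermitian operator $K=\Pi K\Pi$ we associate the real symmetric matrix
\begin{equation}
[Q(K)]_{\alpha\beta}=-2\,\Tr[K(H_\alpha\otimes H_\beta)].
\end{equation}
If $x$ is the vector of $X$, then $x^{\mathrm T}Q(K)x=-2\Tr[K(X\otimes X)]$. In particular $x^{\mathrm T}Q(\Pi)x=|x|^2$.

\begin{lemma}\label{lem1}
Let $\rho=\sum_iw_i\psi_i$ be any decomposition into pure states, and let $x_i$ be the vector of $\psi_i-\rho$. Then
\begin{equation}
\sum_iw_i\,x_i^{\mathrm T}Q(K)x_i=2\,\Tr[K(\rho\otimes\rho)].
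\end{equation}
\end{lemma}
\begin{proof}
We have $\sum_iw_i(\psi_i-\rho)^{\otimes2}=\sum_iw_i\psi_i^{\otimes2}-\rho\otimes\rho$ and $\Pi\psi_i^{\otimes2}=0$.
\end{proof}

The choice $K=\Pi$ gives $\sum_iw_i|x_i|^2=1-\Tr\rho^2$, which is all that the criteria in \cite{LLFW,ZZZG} use. Pure states also satisfy $\Tr\psi^3=1$ (see \cite{JL}), and the next lemma is a quantitative form of this constraint. It rests on Okumura's inequality \cite{Okumura}: a traceless Hermitian $n\times n$ matrix $Y$ obeys
\begin{equation}
|\Tr Y^3|\leqslant\frac{n-2}{\sqrt{n(n-1)}}\,\|Y\|_2^3.\label{oku}
\end{equation}
For $d\geqslant3$ and $0\leqslant c\leqslant1$, define
\begin{equation}
h_d(c)=\frac{(d+1)c^3-3c}{\sqrt{d(d-1)}}-\frac{(d-3)(1-c^2)^{3/2}}{\sqrt{(d-1)(d-2)}}.
\end{equation}

\begin{lemma}\label{lem2}
Let $X$ be a traceless Hermitian operator on $\mathbb{C}^d$ with $\|X\|_2=1$ and largest eigenvalue $rc$. Then $c\leqslant1$ and $\Tr X^3\geqslant h_d(c)$. On the interval $[\frac1{d-1},1]$ the function $h_d$ increases strictly from $-\frac{d-2}{\sqrt{d(d-1)}}$ to $\frac{d-2}{\sqrt{d(d-1)}}$.
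\end{lemma}
\begin{proof}
Let $|\phi\rangle$ be a top eigenvector of $X$ and put $X_0=(\phi-\I/d)/r$. Then $\|X_0\|_2=1$ and $\Tr(XX_0)=c$, so $c\leqslant1$. The operator $Y=X-cX_0$ is traceless, annihilates $|\phi\rangle$ and has $\|Y\|_2^2=1-c^2$. On the orthogonal complement of $|\phi\rangle$, the operator $X_0$ equals $-1/\sqrt{d(d-1)}$. Thus
\[
\Tr X^3=\frac{(d-2)c^3-3c(1-c^2)}{\sqrt{d(d-1)}}+\Tr Y^3,
\]
and (\ref{oku}) with $n=d-1$ gives the bound. With $z=\sqrt{1-c^2}$,
\[
h_d'(c)=\frac{3}{\sqrt{d-1}}\Big(\sqrt d\,c-\frac{z}{\sqrt{d-2}}\Big)\Big(c+z\sqrt{\frac{d-2}{d}}\Big),
\]
which is positive for $c>1/(d-1)$. The end values follow by substitution.
\end{proof}

\section{Entanglement detection via general SIC-POVMs}
\label{sec:2}
Let $\rho$ be a $d_A\times d_B$ state and let each party measure a general SIC-POVM. The labels $A$ and $B$ indicate the party. The data are $[\mathcal P]_{\alpha\beta}=\langle P^A_\alpha\otimes P^B_\beta\rangle$, with marginal distributions $p$ and $q$. Define
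\begin{equation}
C=\frac{\mathcal P-pq^{\mathrm T}}{\sqrt{g_Ag_B}},\qquad v_A=\frac{b_A-|p|^2}{g_A},\qquad v_B=\frac{b_B-|q|^2}{g_B}.
\end{equation}
Then $[C]_{\alpha\beta}=\Tr[(\rho-\rho_A\otimes\rho_B)(H^A_\alpha\otimes H^B_\beta)]$, and $v_A=1-\Tr\rho_A^2$ by (\ref{ic}). The criterion of \cite{LLFW} and the enhanced realignment criterion \cite{ZZZG,LaiLuo,WMZC} state, respectively, that separable states obey
\begin{align}
\|\mathcal P\|_{\tr}&\leqslant\sqrt{b_Ab_B},\label{llfw}\\
\|C\|_{\tr}&\leqslant\sqrt{v_Av_B}.\label{er}
\end{align}

We now build weights from the data. We may assume $C\neq0$, so that $v_A,v_B>0$. Let $S_A=\sqrt{CC^{\mathrm T}}$ and
\begin{align}
D_A&=-\frac{2}{\|C\|_{\tr}}\,\Pi\Big(\sum_{\alpha,\beta}[S_A]_{\alpha\beta}H^A_\alpha\otimes H^A_\beta\Big)\Pi-\frac{2}{v_A}\,\Pi(\rho_A\otimes\rho_A)\Pi,\label{defD}\\
K_A&=D_A-\frac{2\Tr[D_A(\rho_A\otimes\rho_A)]}{v_A}\,\Pi,\qquad Q_A=Q(K_A),\qquad \chi_A=\frac{\Tr D_A^2}{\|Q_A\|_\infty}.
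\end{align}
The two terms of (\ref{defD}) have traces $1$ and $-1$, so $D_A$ is traceless. It follows that
\begin{equation}
\Tr[K_A(\rho_A\otimes\rho_A)]=0,\qquad \Tr(Q_AS_A)=\|C\|_{\tr}\Tr(K_AD_A)=\|C\|_{\tr}\Tr D_A^2.\label{key}
\end{equation}
Hence $Q_A=0$ only if $D_A=0$, and in that case we set $\chi_A=0$. Define $D_B$, $Q_B$ and $\chi_B$ in the same way from $S_B=\sqrt{C^{\mathrm T}C}$, and let $\chi=\max(\chi_A,\chi_B)$.

\begin{theorem}\label{thm1}
Let $\rho$ be separable. For all real $s,t$ with $\I+sQ_A\geqslant0$ and $\I+tQ_B\geqslant0$,
\begin{equation}
\big\|(\I+sQ_A)^{1/2}\,C\,(\I+tQ_B)^{1/2}\big\|_{\tr}\leqslant\sqrt{v_Av_B}.\label{main}
\end{equation}
In particular,
\begin{equation}
\|\mathcal P-pq^{\mathrm T}\|_{\tr}\leqslant\sqrt{\frac{(b_A-|p|^2)(b_B-|q|^2)}{1+\chi^2}}.\label{chi}
\end{equation}
\end{theorem}
\begin{proof}
Write $\rho=\sum_iw_i\psi_i\otimes\phi_i$, and let $x_i$ and $y_i$ be the vectors of $\psi_i-\rho_A$ and $\phi_i-\rho_B$. Then $C=\sum_iw_ix_iy_i^{\mathrm T}$. By the triangle and Cauchy--Schwarz inequalities, the left side of (\ref{main}) is at most
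\[
\Big(\sum_iw_i\,x_i^{\mathrm T}(\I+sQ_A)x_i\Big)^{1/2}\Big(\sum_iw_i\,y_i^{\mathrm T}(\I+tQ_B)y_i\Big)^{1/2}.
\]
By Lemma \ref{lem1} and (\ref{key}), the two sums equal $v_A$ and $v_B$. This proves (\ref{main}).

For (\ref{chi}) we may suppose $\chi=\chi_A>0$. Put $\ell=\chi/\|Q_A\|_\infty$, $s=2\ell/(1+\chi^2)$ and $t=0$. Then
\[
(\I+\ell Q_A)^2\leqslant(1+\chi^2)\I+2\ell Q_A=(1+\chi^2)(\I+sQ_A),
\]
so $s$ is admissible. Since the square root is operator monotone, $M=(\I+sQ_A)^{1/2}$ satisfies $M\geqslant(\I+\ell Q_A)/\sqrt{1+\chi^2}$. Using (\ref{key}) and $\ell\,\Tr D_A^2=\chi^2$, we obtain
\[
\|MC\|_{\tr}=\|MS_A\|_{\tr}\geqslant\Tr(MS_A)\geqslant\frac{\Tr S_A+\ell\,\Tr(Q_AS_A)}{\sqrt{1+\chi^2}}=\sqrt{1+\chi^2}\,\|C\|_{\tr}.
\]
Together with (\ref{main}), this gives (\ref{chi}).
\end{proof}

Setting $\chi=0$ in (\ref{chi}) gives back (\ref{er}). The correction almost never vanishes, and it does not fade in high dimensions.

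\begin{proposition}\label{prop1}
(a) Let $d_A\geqslant3$ and $d_B\geqslant2$, and fix marginals of full rank. Then $\chi_A>0$ for Lebesgue-almost every state with these marginals.

(b) Let $\rho=\I/d^2+\epsilon\sum_{j,k}G_{jk}X_j\otimes X_k$. Here $\{X_j\}$ is an orthonormal basis of traceless Hermitian operators on $\mathbb{C}^d$, the $G_{jk}$ are independent standard Gaussians, and $\epsilon>0$ is small enough that $\rho\geqslant0$. There is an absolute constant $\chi_0>0$ such that $\chi_A\geqslant\chi_0$ with probability tending to $1$ as $d\to\infty$.
\end{proposition}
\begin{proof}
We express all matrices in orthonormal bases of traceless Hermitian operators.

(a) The states in question are parametrized by the real $(d_A^2-1)\times(d_B^2-1)$ matrices $C$ in a convex set with nonempty interior. The quadratic form of $Q(|0\wedge1\rangle\langle0\wedge1|)$ is $2(|X_{01}|^2-X_{00}X_{11})$. It is nonzero and vanishes at $X=|0\rangle\langle2|+|2\rangle\langle0|$, so it is not a multiple of $\|X\|_2^2$. Subtracting a multiple of $\Pi$, we obtain $K$ with $Q(K)\neq0$ and $\Tr[K(\rho_A\otimes\rho_A)]=0$. By (\ref{defD}),
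\[
\varphi(C):=\Tr\big[Q(K)\sqrt{CC^{\mathrm T}}\big]=\|C\|_{\tr}\Tr(KD_A).
\]
The function $\varphi$ is continuous, and it is nonzero at some matrix of rank one. It is real analytic on the set of matrices of full rank. That set has at most two connected components, and the closure of each contains all matrices of rank one. So $\varphi$ vanishes identically on no component, and its zero set has measure zero. Outside this set $D_A\neq0$.

(b) Let $n=d^2-1$. For real symmetric $S$ put $\mathcal L(S)=-2\Pi(\sum_{j,k}S_{jk}X_j\otimes X_k)\Pi$, so that $\|\mathcal L(S)\|_2\leqslant2\|S\|_2$. By orthogonal invariance, $S_A/\|C\|_{\tr}-\I/n$ is distributed as $R\Delta R^{\mathrm T}$, where $\Delta$ is diagonal and traceless and $R\in SO(n)$ is Haar distributed and independent of $\Delta$. Since $\mathcal L(\I/n)=2\Pi/[d(d-1)]$, we have
\[
K_A=D_A=\mathcal L(R\Delta R^{\mathrm T}),\qquad Q_A=\mathcal L^*(D_A).
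\]
The random matrix facts used below are standard \cite{AS}. In probability, $\|G\|_\infty\sim2\sqrt n$, $\|G\|_2\sim n$ and $\|G\|_{\tr}\sim\frac8{3\pi}n^{3/2}$. We may therefore fix $\Delta$ with $\|\Delta\|_\infty\leqslant4/n$ and $\|\Delta\|_2^2\geqslant1/(3n)$.

Consider the Hermitian $K$ spanned by the $|i\wedge j\rangle\langle k\wedge l|$ with four distinct indices. They form a space of dimension $\binom d2\binom{d-2}2\sim n^2/4$. Their partial traces vanish, so $\mathcal L^*(K)$ is traceless and $\|\mathcal L^*(K)\|_2=2\|K\|_2$. The group $SO(n)$ acts irreducibly on the traceless symmetric matrices, which have dimension $\sim n^2/2$. Schur's lemma thus gives
\[
\mathbb E\|D_A\|_2^2\geqslant(2-o(1))\|\Delta\|_2^2.
\]

An $L$-Lipschitz function on $SO(n)$ deviates from its mean by more than $\delta$ with probability at most $2\exp(-c_0n\delta^2/L^2)$, where $c_0>0$ is an absolute constant. The function $\|D_A\|_2$ is $4\|\Delta\|_\infty$-Lipschitz in $R$. Hence $\Tr D_A^2\geqslant1/(3n)$ with probability tending to $1$. For a unit vector $x$, the function $x^{\mathrm T}Q_Ax$ has mean zero and is $8\|\Delta\|_\infty$-Lipschitz. A union bound over a $1/4$-net of at most $9^n$ unit vectors gives $\|Q_A\|_\infty\leqslant c_1/n$ with probability tending to $1$, where $c_1$ is an absolute constant. We can take $\chi_0=1/(3c_1)$.
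\end{proof}

\textit{\textbf{Remark 1.}} Inequality (\ref{er}) implies (\ref{llfw}) for all $a_A,a_B$ \cite{SSC,WMZC}. It also implies the criterion of \cite{XCF}, which contains that of \cite{Lu}. Let $\mathcal F(X,Y)=\|\sqrt X\sqrt Y\|_{\tr}$. For real matrices $M_A,M_B$ and vectors with $m_A^{\mathrm T}m_B=1$, that criterion reads
\[
\left\|\begin{pmatrix}M_AM_B^{\mathrm T}&M_Am_Bq^{\mathrm T}\\ p\,m_A^{\mathrm T}M_B^{\mathrm T}&\mathcal P\end{pmatrix}\right\|_{\tr}\leqslant\gamma(b_A,b_B),
\]
where $\gamma(x,y)=\mathcal F(M_A^{\mathrm T}M_A+x\,m_Am_A^{\mathrm T},\,M_B^{\mathrm T}M_B+y\,m_Bm_B^{\mathrm T})$. If $\mathcal P$ is replaced by $pq^{\mathrm T}$, the matrix factorizes and has trace norm $\gamma(|p|^2,|q|^2)$. So by (\ref{er}) the left side is at most $\gamma(|p|^2,|q|^2)+\sqrt{(b_A-|p|^2)(b_B-|q|^2)}$. This is at most $\gamma(b_A,b_B)$, because $\mathcal F$ is jointly concave and homogeneous, hence superadditive.

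\textit{\textbf{Remark 2.}} For the states $\lambda\rho+(1-\lambda)\rho_A\otimes\rho_B$, the matrix $C$ is proportional to $\lambda$ and $\chi$ is constant. Thus (\ref{chi}) divides the detection threshold of (\ref{er}) by $\sqrt{1+\chi^2}$. One may also first apply local filters, which bring any state of full rank to a normal form with maximally mixed marginals \cite{VDD}. For $d_A=d_B$, inequality (\ref{er}) applied to this normal form is the filter covariance matrix criterion \cite{CMC}. By Proposition \ref{prop1}(a), Theorem \ref{thm1} strictly improves it for almost every normal form with $d_A=d_B\geqslant3$.

\medskip
We turn to the cubic constraint. Label the parties so that $d_A\leqslant d_B$, and assume $d_B\geqslant3$. Let
\begin{equation}
[T]_{\alpha\beta}=\langle H^A_\alpha\otimes H^B_\beta\rangle=\frac{1}{\sqrt{g_Ag_B}}\Big([\mathcal P]_{\alpha\beta}-\frac{p_\alpha}{d_B^2}-\frac{q_\beta}{d_A^2}+\frac1{d_A^2d_B^2}\Big).
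\end{equation}
Take any singular value decomposition $T=\sum_{k=1}^{d_A^2-1}\sigma_ku_ku_k'^{\,\mathrm T}$ with orthonormal families of zero-sum vectors. Let $A_k$ and $B_k$ be the operators whose vectors are $u_k$ and $u_k'$. Denote by $\kappa$ the largest eigenvalue of
\begin{equation}
\Omega=r_A^{-3}\sum_{i,j,k}\mathrm{Re}\,\Tr(B_iB_jB_k)\;A_i\otimes A_j\otimes A_k
\end{equation}
on the symmetric subspace of $(\mathbb{C}^{d_A})^{\otimes3}$, which has dimension $\binom{d_A+2}{3}$.

\begin{theorem}\label{thm2}
Let $\theta$ be the largest $c\in[\frac1{d_B-1},1]$ with $h_{d_B}(c)\leqslant\kappa$. If $\rho$ is separable, then
\begin{equation}
\|T\|_{\tr}\leqslant\theta\,\sqrt{\Big(1-\frac1{d_A}\Big)\Big(1-\frac1{d_B}\Big)}.\label{cubic}
\end{equation}
\end{theorem}
\begin{proof}
For a pure state $\psi$ of $A$, put $X(\psi)=r_A^{-1}\sum_k\Tr(A_k\psi)B_k$. The $A_k$ form an orthonormal basis of the traceless Hermitian operators. Hence $X(\psi)$ is traceless, $\|X(\psi)\|_2=1$, and
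\begin{equation}
\Tr X(\psi)^3=\Tr(\Omega\,\psi^{\otimes3})\leqslant\kappa.\label{skew}
\end{equation}
By (\ref{oku}) we have $\kappa\geqslant h_{d_B}(\frac1{d_B-1})$, so $\theta$ is well defined. Let $r_Bc$ be the largest eigenvalue of $X(\psi)$. Lemma \ref{lem2} and (\ref{skew}) give $c\leqslant1$ and $h_{d_B}(c)\leqslant\kappa$, and hence $c\leqslant\theta$. For $\rho=\sum_iw_i\psi_i\otimes\phi_i$ we conclude that
\[
\|T\|_{\tr}=\sum_k\langle A_k\otimes B_k\rangle=r_A\sum_iw_i\Tr[X(\psi_i)\phi_i]\leqslant\theta\,r_Ar_B.\qedhere
\]
\end{proof}

\textit{\textbf{Remark 3.}} With $\theta$ replaced by $1$, (\ref{cubic}) is de Vicente's criterion \cite{dV}. For maximally mixed marginals we have $T=C$, and that criterion coincides with (\ref{er}). Bounding a polynomial by an eigenvalue on the symmetric subspace, as in (\ref{skew}), is a familiar device \cite{DPS,Weinbrenner}. An operator on this subspace is determined by its expectation values in the states $\psi^{\otimes3}$, and we use this below to evaluate $\kappa$.

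\medskip
To compare Theorem \ref{thm2} with whole classes of criteria, we call
\begin{equation}
W=\tfrac12(E_+\otimes F_-+E_-\otimes F_+)-\sum_kE_k\otimes F_k
\end{equation}
a \emph{quadratic witness} if all the operators are Hermitian, $E_\pm,F_\pm\geqslant0$, and in every pure local state
\[
\sum_k\langle E_k\rangle^2\leqslant\langle E_+\rangle\langle E_-\rangle,\qquad \sum_k\langle F_k\rangle^2\leqslant\langle F_+\rangle\langle F_-\rangle.
\]
These witnesses correspond to the positive maps that factor through Lorentz cones \cite{LM}. The class is invariant under local filters. We call $W$ \emph{unfiltered} if $E_+=F_+=\I$.

Unfiltered witnesses already cover the frameworks named in Sect.~\ref{intro}. A tester \cite{JLN} is a linear map of norm one from matrices with the trace norm to a Euclidean space. Suppose that two testers send $\rho$ to a matrix of trace norm above $1$. A singular value decomposition, followed by a split into real and imaginary parts, gives a witness with $E_\pm=F_\pm=\I$ and $\Tr(W\rho)<0$.

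Next suppose that $\rho$ violates a local uncertainty relation $\sum_k\mathrm{Var}(E_k\otimes\I-\I\otimes F_k)\geqslant U_A+U_B$, where $U_A$ and $U_B$ bound the local sums of variances from below. Shift the observables to have zero mean in $\rho$. Then $E_-=\sum_kE_k^2-U_A\I$ and $F_-=\sum_kF_k^2-U_B\I$ give an unfiltered witness with $\Tr(W\rho)<0$. Finally, the (symmetric) covariance matrix criterion is violated exactly when some local uncertainty relation is \cite{CMC}.

\begin{proposition}\label{prop2}
Let $\rho$ be a $d\times d$ state with maximally mixed marginals, and let $\sigma=\|T\|_\infty$.

(a) If $\sigma\leqslant\frac1{d(d+1)}$, no unfiltered quadratic witness detects $\rho$.

(b) If $\sigma\leqslant\frac1{d(3d-1)}$, no quadratic witness detects $\rho$.
\end{proposition}
\begin{proof}
Let $E^\circ$ denote the traceless part of $E$, and let $\int$ denote the Haar average over pure states. We use
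\begin{equation}
\Big|\Tr[\rho(E\otimes F)]-\frac{\Tr E\,\Tr F}{d^2}\Big|\leqslant\sigma\|E^\circ\|_2\|F^\circ\|_2,\qquad
\int\langle E\rangle\langle E'\rangle=\frac{\Tr E\,\Tr E'+\Tr(EE')}{d(d+1)}.\label{haar}
\end{equation}

(a) Since $\int\langle E\rangle^2=(\Tr E)^2/d^2+\|E^\circ\|_2^2/[d(d+1)]$, we have
\[
2\sum_k\Tr[\rho(E_k\otimes F_k)]\leqslant\sum_k\int\big(\langle E_k\rangle^2+\langle F_k\rangle^2\big)\leqslant\frac{\Tr E_-+\Tr F_-}{d}.
\]
This says that $\Tr(W\rho)\geqslant0$.

(b) By continuity, we may add a small positive multiple of $\I$ to $E_\pm$ and $F_\pm$. Regard $(E_+,E_-,E_1,\dots)$ and $(F_+,F_-,F_1,\dots)$ as operator-valued vectors in Minkowski space with the form $\frac12(e_+f_-+e_-f_+)-\sum_ke_kf_k$. The hypothesis says that their expectation values lie in the forward cone. A common orthochronous Lorentz transformation preserves both $W$ and this hypothesis. The two vectors of traces are timelike, so such a transformation moves both into the $(+,-)$ plane. We may thus assume $\Tr E_k=\Tr F_k=0$ for all $k$.

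Put $e_\pm=\Tr E_\pm$ and $f_\pm=\Tr F_\pm$. Averaging the hypothesis with (\ref{haar}) gives
\[
\sum_k\|E_k\|_2^2\leqslant e_+e_-+\Tr(E_+E_-)\leqslant2e_+e_-,
\]
and positivity gives $\|E_\pm^\circ\|_2\leqslant re_\pm$. The same bounds hold for $F$. Therefore
\[
\Tr(W\rho)\geqslant\Big(\frac1{d^2}-\sigma r^2\Big)\frac{e_+f_-+e_-f_+}2-2\sigma\sqrt{e_+e_-f_+f_-}
\geqslant\Big[\frac1{d^2}-\sigma\Big(3-\frac1d\Big)\Big]\sqrt{e_+e_-f_+f_-}\geqslant0.\qedhere
\]
\end{proof}

\section{Examples}
\label{sec:3}
All states in this section have maximally mixed marginals. They are therefore in filter normal form, $T=C$, and the right side of (\ref{er}) is $1-1/d$. By the isometry of Sect.~\ref{sec:1}, we may compute in any orthonormal basis of traceless observables, and the results hold for every choice of general SIC-POVMs.

\textit{\textbf{Example 1.}} For $0\leqslant y<2$, consider the two-qutrit states
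\begin{equation}
\rho_y=\frac1{21}\Big[\sum_{i,j}M_{ij}|ii\rangle\langle jj|+\sum_i\big(4|i,i+1\rangle\langle i,i+1|+|i+1,i\rangle\langle i+1,i|\big)\Big],\qquad
M=\begin{pmatrix}2&2&y\\2&2&y\\y&y&2\end{pmatrix},
\end{equation}
with indices taken modulo $3$. They deform a bound entangled state of \cite{HHH99}, which is the case $y=2$. They are PPT because $M_{ij}^2\leqslant4$.

The matrix $21C$ is block diagonal. On the traceless diagonal observables it is $\frac12\big(\begin{smallmatrix}-1&-3\sqrt3\\3\sqrt3&-1\end{smallmatrix}\big)$, up to orientation. On the two off-diagonal observables of a pair $i<j$ it is $\mathrm{diag}(M_{ij},-M_{ij})$. Hence $21\|C\|_{\tr}=2\sqrt7+4+4y$, and (\ref{er}) detects $\rho_y$ only for $y>(5-\sqrt7)/2\approx1.177$.

In the basis $|0\wedge1\rangle,|0\wedge2\rangle,|1\wedge2\rangle$, formula (\ref{defD}) shows that $K_A$ and $K_B$ are nonzero multiples of $\mathrm{diag}(2,-1,-1)$. Choose $s$ and $t$ so that $\Pi+sK_A=\Pi+tK_B=\mathrm{diag}(k_{01},k_{02},k_{12})=\mathrm{diag}(\frac43,\frac56,\frac56)$. The weight is then the form $2\sum_{i<j}k_{ij}(|X_{ij}|^2-X_{ii}X_{jj})$. Its eigenvalues are $k_{ij}$ on the off-diagonal blocks and $\frac43,\frac23$ on the diagonal block, so it is admissible.

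For a $2\times2$ matrix, $\|Y\|_{\tr}^2=\|Y\|_2^2+2|\det Y|$. For the weighted diagonal block this equals $\frac59+12+\frac{112}9=25$. Inequality (\ref{main}), multiplied by $21$, becomes
\[
5+\frac{16+10y}{3}\leqslant14.
\]
Thus Theorem \ref{thm1} detects bound entanglement for all $y>11/10$.

\textit{\textbf{Example 2.}} Let $d\geqslant4$ be even, let $J$ be an antisymmetric unitary matrix, and put $|\Phi\rangle=d^{-1/2}\sum_{i,j}J_{ij}|ij\rangle$. Breuer's states
\begin{equation}
\rho_\lambda=\lambda\Phi+(1-\lambda)\frac{\I+V}{d(d+1)},\qquad0<\lambda\leqslant\frac1{d+2},
\end{equation}
are PPT and entangled \cite{Breuer}. On traceless observables, the involution $X\mapsto JX^{\mathrm T}J^\dagger$ has eigenspaces of dimensions $(d-2)(d+1)/2$ and $d(d+1)/2$, for the eigenvalues $+1$ and $-1$. On these spaces $C$ equals $\frac{1-\lambda}{d(d+1)}\pm\frac\lambda d\geqslant0$. The two blocks have trace norms
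\[
N_+=\Big(\frac12-\frac1d\Big)(1+d\lambda),\qquad N_-=\frac{1-(d+2)\lambda}2.
\]
Since $N_++N_-=1-1/d-2\lambda$, inequality (\ref{er}) detects none of these states.

Here $S_A=C$, so $K_A$ and $K_B$ are nonzero multiples of $\Phi-2\Pi/[d(d-1)]$. As $s$ varies, the eigenvalues $m_\pm$ of $\I+sQ_A$ on the two eigenspaces run through the line $m_+(\frac12-\frac1d)+\frac12m_-=1-\frac1d$. Take $m_-=0$ on both sides. The left side of (\ref{main}) is then $m_+N_+=(1-1/d)(1+d\lambda)$. So Theorem \ref{thm1} detects the whole family, and at $\lambda=1/(d+2)$ the bound is exceeded by a factor that tends to $2$. The positive map of \cite{Breuer} also detects these states, but it is built from $J$, whereas our weights come from the data.

\textit{\textbf{Example 3.}} The Werner states \cite{Werner}
\begin{equation}
W_d=\frac{(d-f)\I+(df-1)V}{d^3-d},\qquad-1\leqslant f\leqslant1,
\end{equation}
are entangled exactly for $f<0$. Let $d\geqslant3$ and $f<0$. Then $\sigma_k=(1-df)/(d^3-d)$, $B_k=-A_k$ and $\|T\|_{\tr}=1/d-f$. Inequality (\ref{er}) detects only $f<2/d-1$. For $d=3$ this is the range $f<-1/3$ found in \cite{LLFW}.

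In Theorem \ref{thm2} we have $X(\psi)=-(\psi-\I/d)/r$, so $\Tr X(\psi)^3=-(d-2)/\sqrt{d(d-1)}$ for every $\psi$. By Remark 3 this constant is $\kappa$, and by Lemma \ref{lem2}, $\theta=1/(d-1)$. Inequality (\ref{cubic}) becomes $1/d-f\leqslant1/d$. It therefore detects every entangled Werner state, with a bound $d-1$ times smaller than that of (\ref{er}).

For $d\geqslant4$ and $-\frac{d-3}{3d-1}\leqslant f<0$, Proposition \ref{prop2}(b) applies. These states escape every tester, every local uncertainty relation and the covariance matrix criterion, even after arbitrary local filtering.

\textit{\textbf{Example 4.}} The entangled Werner states are not PPT. We now twist the swap so that the PPT criterion fails too. Let $d$ be any prime with $d\equiv1\pmod9$, so that $d\geqslant19$, and label the basis by the field $\mathbb F_d$. Choose $\zeta\in\mathbb F_d$ of multiplicative order $9$ and put
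\[
\nu=\frac{1+\zeta^2}{1+\zeta+\zeta^2},\qquad\mu=1-\nu=\frac{\zeta}{1+\zeta+\zeta^2},\qquad e=1-\zeta+\zeta^2.
\]
The order of $\zeta$ is not $3$, $4$ or $6$. Hence $\nu$, $\mu$, $e$ and $\nu-\mu$ are well defined and nonzero. For $d=19$ one can take $\zeta=4$, $\nu=-1$ and $\mu=2$. Define
\begin{equation}
\Gamma=\sum_{y,y'\in\mathbb F_d}|\mu y+\nu y'\rangle\langle\nu y+\mu y'|\otimes|y\rangle\langle y'|,\qquad
\rho_\tau=\frac{\I-\tau\Gamma}{d(d-\tau)},\qquad0<\tau\leqslant1.
\end{equation}
Because $\nu,\mu\neq0$, both $\Gamma$ and its partial transpose are Hermitian permutation matrices. Also $\Tr\Gamma=d$, so $\rho_\tau$ is a PPT state. (For $\tau=1$ it is a grid state in the sense of \cite{grid}.)

We have $\Tr[\Gamma(X\otimes Y)]=\Tr[\Lambda(X)Y]$, where $\Lambda(X)_{y,y'}=X_{\nu y+\mu y',\,\mu y+\nu y'}$. The map $\Lambda$ permutes the matrix entries, fixes the diagonal and preserves Hermiticity. Hence the marginals of $\rho_\tau$ are maximally mixed, $B_k=-\Lambda(A_k)$, and
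\begin{equation}
\sigma_k=\frac{\eta}{d(d+1)},\qquad\|T\|_{\tr}=\eta\Big(1-\frac1d\Big),\qquad\text{where }\eta=\frac{\tau(d+1)}{d-\tau}.\label{eta}
\end{equation}
Moreover $X(\psi)=-(\Lambda(\psi)-\I/d)/r$, which gives
\begin{equation}
\Tr X(\psi)^3=r^{-3}\Big(\frac3d-\frac2{d^2}-\Tr\Lambda(\psi)^3\Big).\label{tw}
\end{equation}

To bound $\kappa$, let $Z$ be the cyclic shift $(Zy)_i=y_{i+1}$ on $\mathbb F_d^3$, and regard $\Psi=|\psi\rangle^{\otimes3}$ as a function on $\mathbb F_d^3$. Then
\[
\Tr\Lambda(\psi)^3=\sum_{y\in\mathbb F_d^3}\Psi\big((\nu+\mu Z)y\big)\,\overline{\Psi\big((\mu+\nu Z)y\big)}.
\]
Over $\mathbb F_d$, the shift $Z$ has the distinct eigenvalues $1,\omega,\omega^2$, where $\omega=\zeta^3$. On the corresponding eigenvectors, $\nu+\mu Z$ acts as $1,e,\omega^2\zeta e$, and $\mu+\nu Z$ acts as $1,\zeta e,\omega^2e$. So $L=(\mu+\nu Z)(\nu+\mu Z)^{-1}$ acts as $1,\zeta,\zeta^{-1}$, and therefore $L^3=Z$.

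Define a unitary by $(U\Psi)(y)=\Psi(Ly)$, so that $\Tr\Lambda(\psi)^3=\mathrm{Re}\langle U\Psi|\Psi\rangle$. Every symmetric unit vector $\Psi$ satisfies $U^3\Psi=\Psi$, and thus
\[
0\leqslant\|\Psi+U\Psi+U^2\Psi\|^2=3+6\,\mathrm{Re}\langle U\Psi|\Psi\rangle.
\]
Hence the compression of $(U+U^\dagger)/2$ to the symmetric subspace is at least $-1/2$. By (\ref{tw}) and Remark 3,
\begin{equation}
\kappa\leqslant r^{-3}\Big(\frac12+\frac3d\Big)\leqslant\Big(\frac{19}{18}\Big)^{3/2}\Big(\frac12+\frac3{19}\Big)<0.714.
\end{equation}
On the other hand, for $c=0.95$ and $d\geqslant19$,
\[
h_d(c)\geqslant c^3-\frac{3c-c^3}{d}-(1-c^2)^{3/2}>0.752-0.031>0.714.
\]
So $\theta<0.95$.

Now let $0.95\leqslant\eta\leqslant1$, which corresponds to $\tau=\eta d/(d+1+\eta)<1$. By (\ref{eta}), Theorem \ref{thm2} shows that the PPT state $\rho_\tau$ is entangled. By Proposition \ref{prop2}(a), it passes every tester, every local uncertainty relation and the covariance matrix criterion, although it is already in filter normal form. For $d=19$ this range includes $0.862\leqslant\tau\leqslant0.904$. For large $d$ the number $0.95$ can be replaced by $0.86$, since $c^3-(1-c^2)^{3/2}>1/2$ at $c=0.86$.

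\section{Conclusion}
\label{sec:4}
We have obtained two separability criteria from the correlations of general SIC measurements. Theorem \ref{thm1} implies the criterion of \cite{LLFW}, its bordered versions and the enhanced realignment criterion. Outside the two-qubit case, it gives a strictly sharper inequality for almost every state. Theorem \ref{thm2} is exact for the Werner states with $d\geqslant3$. It also detects bound entangled states that are missed by all testers and by the covariance matrix criterion.

Both theorems give necessary conditions for separability only, and they do not replace the complete hierarchies \cite{DPS,Fraser}. We proved that quadratic witnesses fail under arbitrary filters in Example 3. In Example 4 we proved it only for the normal form. We do not know whether Theorem \ref{thm2} detects a PPT state that escapes every quadratic witness.

\end{document}
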